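# An asymptotically optimal, failure-free connectivity strategy for weight-bearing networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far reconnections can raise the capacity of the branching weight-bearing network of Janaki and Gupte. For an $M\times M$ network with $k$ reconnections, at most one per layer, and $\sqrt M\ll k<M$, the largest attainable trunk capacity is
$$\tfrac12M^3-(\kappa+o(1))\,M^{10/3}k^{-2/3},$$
where $\kappa$ is a constant between $0.27$ and $0.82$. A polynomial-time strategy attains this value with $\kappa+\varepsilon$ in place of $\kappa$, for any $\varepsilon>0$. On the network it builds, no transmission of the trunk weight fails. The stronger of the two known strategies, previously stated to be optimal, has a strictly larger constant, as does every strategy that decides layer by layer from the top. The optimal enhancement factor is $M^{1/2+o(1)}$. All results are proved in the limit of large $M$.

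## I. Introduction

Branching networks whose capacities add up from layer to layer describe river basins [1], forces in granular packings [2] and aggregation with injection [3]. In engineered networks of this kind a few links can often be moved. It is natural to ask how much strength a given number of such changes can buy.

Janaki and Gupte [4] proposed two strategies, each moving at most one link per layer. In their simulations, Strategy I lowered the failure rate from about 50% to about 10% and roughly doubled the capacity. Strategy II gave a larger enhancement, fitted by $M^{0.66}$ and stated to be the maximum possible, but failed about 25% of the time. Kachhvah and Gupte [5,6] studied failures, avalanches and packet transport on these networks. They also identified the strongest unmodified realisation, the V lattice, whose trunk capacity is $M(M+1)(M+2)/6$. The basins of related drainage networks have been analysed rigorously [7], but we know of no rigorous result on the reconnection problem.

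In this paper we find the optimal capacity through second order and construct a strategy that reaches it without failures. We reduce the question to the $k$-median problem on a directed forest, which can be solved by dynamic programming [8]. The resulting limit law is analogous to Zador's theorem on quantization [9]. Its proof uses the method of boxes with free boundaries from probabilistic combinatorial optimization [10].

## II. The Network

There are $M$ layers of $M$ sites, and we take periodic lateral boundaries. The sites of layer $D$ have positions in $\mathbb Z+D/2$ modulo $M$. Each site with $D<M$ is linked to one of its two nearest neighbours in layer $D+1$, by independent fair choices. We write $D(v)$ for the layer of $v$, and $v^{(j)}$ for the site $j$ links downstream of $v$ in this original network. Paths cannot cross without meeting, and they stay together once they meet.

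The capacity $W(v)$ is one plus the capacities of the sites linked to $v$ from above. Thus it counts the sites whose paths pass through $v$. A *cluster* consists of the sites whose paths end at a given site of layer $M$. A *spanning path* $P=(P_1,\dots,P_M)$ follows the links from the first layer to the last, and has capacity $W(P)=\sum_D W(P_D)$.

The trunk $T$ of [4] is a particular spanning path in the maximal cluster. We define the trunk capacity as $W_T=\max_P W(P)$. The difference is immaterial, since all our estimates apply to $T$ as well.

A weight placed in the first layer moves downstream, and each site retains as much as its capacity allows. Any excess at layer $M$ is recycled to the corresponding site of the first layer. The transmission *fails* if an excess reaches a site that is already saturated.

A *modification with budget $k$* redirects the links of at most $k$ sites, at most one per layer, to arbitrary sites of the next layer. Capacities are then recomputed. We write "w.h.p." for "with probability tending to one as $M\to\infty$".

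For a site $u$ of the original network, let $X_j(u)$ count the sites $j$ layers above $u$ whose paths pass through $u$.

**Lemma 1.** Statements (a) and (b) refer to depths less than $D(u)$.

(a) The probability $q_j=\Pr(X_j>0)$ is at most $2/\sqrt{\pi(j+1)}$ and is asymptotic to it. For $i\le j$ we have $\mathbb E X_iX_j=\mathbb EX_i^2\sim2\sqrt{i/\pi}$.

(b) $\mathbb E\big[\sum_jX_j;\ X_\ell=0\big]=\ell/4$.

(c) W.h.p., for every $\ell$, no layer contains more than $(1+M^{-1/8})\,2M/\sqrt{\pi\ell}$ sites with $X_\ell>0$. Also, w.h.p. no path moves more than $\sqrt M\ln M$ sideways.

*Proof.* The sites counted by $X_j$ form an interval. Each of the two outermost neighbours above it drains into it with probability $1/2$, and the inner ones always do. So $X$ is a walk started at 1, with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$, absorbed at 0. Reflection gives $q_j=4^{-j}\binom{2j+1}{j}$. The martingale property gives $\mathbb EX_iX_j=\mathbb EX_i^2=1+\frac12\sum_{n<i}q_n$. This proves (a).

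Part (b) is a form of a known area identity [11]. Let $\zeta$ be the absorption time and $\psi=\mathbb Ez^\zeta$, so that $\psi=z(1+\psi)^2/4$. Started from $n$, the absorption time has generating function $\psi^n$. By symmetry, $\Pr_1(X_j=n)=\Pr_n(X_j=1)=4\Pr_n(\zeta=j+1)$. Hence
$$\mathbb E\Big[z^\zeta\sum_jX_j\Big]=\sum_{n\ge1}n\,\frac{4\psi^n}{z}\,\psi^n=\frac{z}{4(1-z)}.$$
Summing the first $\ell$ coefficients gives (b).

For (c), the events $X_\ell(u)>0$ at distinct sites of a layer are witnessed by disjoint paths. Reimer's inequality [12] says that, in a finite product space, the probability that events occur on disjoint sets of coordinates is at most the product of their probabilities. The number $N$ of such sites therefore satisfies $\mathbb Ez^N\le e^{(z-1)\nu}$ for $z\ge1$, where $\nu=2M/\sqrt{\pi\ell}\ge\sqrt M$. So $\Pr(N>(1+\epsilon)\nu)\le e^{-\epsilon^2\nu/3}$ for $0<\epsilon\le1$, and a union bound applies. The last claim follows from Hoeffding's inequality [13]. ∎

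In the plane, the gap between two adjacent paths is the same walk $X$. Hence two paths starting $n$ apart fail to meet within $j$ steps with probability at most $nq_j$.

**Proposition 1.** There is $c>0$ such that w.h.p. every spanning path of the original network satisfies
$$cM^{5/2}/\ln M\le W(P)\le3M^{5/2}\ln M.$$

*Proof.* Lemma 1(c) gives $W(v)\le3M^{3/2}\ln M$ for all $v$, and hence the upper bound.

For the lower bound, fix $P_1$ and divide the upper half of the network into blocks of $n=\lfloor M/\ln^2M\rfloor$ layers. At the top of each block, start a second path $\lceil\sqrt n\rceil$ sites to the right of $P$. By Donsker's theorem, with probability bounded below, the two paths stay at least $\sqrt n/2$ apart for $n/2$ steps and then meet within the block. In that case at least $n^{3/2}/4$ sites of the block drain into $P$.

These events are independent. A fixed positive fraction of them therefore occur, except with probability $e^{-c'\ln^2M}$. Then $W(P_D)\ge c''M^{3/2}/\ln M$ for all $D>M/2$. A union bound over $P_1$ completes the proof. ∎

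## III. Capacity enhancement strategies

For a budget $k$, put
$$\tau=(M^2/k)^{2/3},\qquad\text{so that}\qquad \tau M^2=M^{10/3}k^{-2/3}.$$
If $\sqrt M\ll k<M$, then $M^{2/3}\le\tau\ll M$.

**Theorem 1.** There is a constant $\kappa$, with $0.27<\kappa<0.82$, such that the following hold w.h.p. whenever $\varepsilon>0$ is fixed, $k\le M-1$ and $k/\sqrt M\to\infty$.

(i) Every modification with budget $k$ has $W_T\le\frac12M^3-(\kappa-\varepsilon)\tau M^2$.

(ii) Strategy III, described below, finds in $O(M^3)$ arithmetic operations a modification with budget $k$ in which *every* spanning path has $W(P)\ge\frac12M^3-(\kappa+\varepsilon)\tau M^2$.

(iii) In this modification the weight $W_T$ is transmitted successfully from every site of the first layer.

Strategy II of [4] goes down the layers. In each layer it takes the site of largest current capacity outside the maximal cluster and links it to $T$.

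More generally, call a strategy *sequential* if the site it reconnects in layer $D$ is determined by:

- one cluster of the original network, together with its links;
- the original links leaving layers $1,\dots,D$;
- independent randomness.

The cluster itself may be selected with knowledge of the whole network, so Strategy II is sequential.

**Theorem 2.** There is $\delta>0$ such that every sequential strategy with budget $M-1$ has, w.h.p.,
$$W_T\le\tfrac12M^3-(\kappa+\delta)M^{8/3}.$$
Strategy II has $W(T)\ge\frac12M^3-2.05\,M^{8/3}$ w.h.p.

Thus Strategy III exceeds Strategy II by a positive multiple of $M^{8/3}$. It does so even with budget $(1-c)M$, for a small fixed $c>0$.

### A. Reconnections as cuts

Let $P$ be a spanning path of a modified network. Let $J(v)$ be the first layer in which the path from $v$ lies on $P$, with $J(v)=M+1$ if there is none. The site $v$ contributes $M+1-J(v)$ to $W(P)$, so
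$$W(P)=\tfrac12M^2(M+1)-\Delta(P),\qquad \Delta(P)=\sum_v\big(J(v)-D(v)\big).\tag{1}$$

For a set $C$ of sites, which we call *cuts*, let $d_C(v)$ be the least $j\ge0$ such that $v^{(j)}$ lies in $C$ or in layer $M$. The *cost* of $C$ is $K(C)=\sum_vd_C(v)$. It depends only on the original links.

**Lemma 2.** (a) Suppose that $C$ avoids layer $M$ and has at most one site per layer. Linking its sites to an original spanning path $P$ gives $J(v)-D(v)\le d_C(v)+1$ for all $v$. Hence $\Delta(P)\le K(C)+M^2$.

(b) Let a modification reconnect the set $C_0$, and let $P$ be any of its spanning paths. For an integer $n\ge1$, put $C=C_0\cup\{P_D:n\mid D\}$. Then $\Delta(P)\ge K(C)-nM^2$.

*Proof.* In (a) the links of $P$ are unchanged, and each path joins $P$ at most one step after its first cut.

In (b), the modified path from $v$ uses original links until it meets $C_0$. If it joins $P$ earlier, it meets $C$ or layer $M$ within $n$ further steps. In all cases $d_C(v)\le J(v)-D(v)+n$. ∎

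### B. The cheapest set of cuts

We first replace the budget by a price $\lambda=t^{5/2}$ per cut, where $t$ is a large parameter.

Fix $R\ge1$. A *box* $B$ consists of $b=\lfloor Rt\rfloor$ consecutive layers, restricted to a half-open interval of positions with integer endpoints and length $a=\lfloor R\sqrt t\rfloor$. For $C\subset B$, let $d^B_C(v)$ be the least $j$ with $v^{(j)}\in C$ or $v^{(j+1)}\notin B$. Define
$$H(B)=\min_{C\subset B}\Big[\lambda|C|+\sum_{v\in B}d^B_C(v)\Big].$$
Let $C_B$ be a minimiser and let $K_B$ be the corresponding sum.

These quantities depend only on the links leaving sites of $B$. The two parities of the top layer give mirror-image boxes, and we break ties accordingly. Disjoint boxes then give independent, identically distributed values of $(|C_B|,K_B)$. Taking $C=\emptyset$ shows that $H(B)\le ab^2$, and so $|C_B|\le R^3$.

The minimiser is found by the usual recursion on a forest:
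$$F(u,j)=\min\Big\{\lambda+\sum_cF(c,1),\ \ j+\sum_cF(c,j+1)\Big\}.\tag{2}$$
Here $c$ runs over the sites of $B$ linked to $u$, and $j$ is the value of $d^B_C(u)$ if $u$ is not cut. The sum of $F(u,0)$ over the sites whose links leave $B$ is $H(B)$. This takes $O(ab^2)$ operations.

**Lemma 3.** For fixed $R$, the limit $G_R=\lim_{t\to\infty}\mathbb EH(B)/(tab)$ exists.

*Proof.* We work in the plane, and constants may depend on $R$. Divide $B$ into an $m\times m$ array of nearly equal cells, with $m$ large and fixed. The *marker* $z$ of a cell is the central site of its top layer, and $n(z)$ is the number of sites in the cell. Define $H_m$ like $H(B)$, with the sum replaced by $\sum_zn(z)\,d_C^B(z)$.

Let $h=\lceil t/\sqrt m\rceil$. Call a site $v$ with marker $z$ *good* if the paths from $v$ and $z$ stay in $B$ up to layer $D(z)+h$ and have met by then.

In layer $D(v)$ the mean distance between these paths is $O(\sqrt{t/m})$, and at least $h/2$ steps remain. So they fail to meet with probability $O(m^{-1/4})$. Averaged over $v$, one of them leaves $B$ too early with probability $O(h/b+\sqrt h/a+1/m)=O(m^{-1/4})$.

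Given $C$, move each cut $h$ steps downstream and discard those that land outside $B$. Call the result $C'$. A cut on either of the two paths moves onto their common part. Hence, for good $v$,
$$d^B_{C'}(v)\le d^B_C(z)+2h,\qquad d^B_{C'}(z)\le d^B_C(v)+2h.$$
Every other site changes the sum by at most $b$. Therefore
$$\limsup_{t\to\infty}\ t^{-5/2}\,\mathbb E|H(B)-H_m|=O(m^{-1/4}).\tag{3}$$

For a set $A$ of markers, let $\sigma(A)$ be the first layer in which all their paths occupy one site, capped at the layer just below $B$. Let $e(z)$ be the last layer before the path from $z$ first leaves $B$. Then
$$H_m=\min\Big[r\lambda+\sum_{i=1}^r\sum_{z\in A_i}n(z)\big(\sigma(A_i)-D(z)\big)+\sum_{z\notin\bigcup A_i}n(z)\big(e(z)-D(z)\big)\Big],$$
where the minimum is over families of disjoint nonempty sets $A_1,\dots,A_r$ of markers. Indeed, the markers served by one cut have all met by the layer of that cut. Conversely, cutting at the meeting sites that lie in $B$ costs no more than the displayed expression.

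Thus $H_m/t^{5/2}$ is a bounded continuous function of finitely many rescaled meeting and exit times. These times converge jointly in law to those of coalescing Brownian motions [14]. To see this, build the paths from independent walks and apply Donsker's theorem. The successive meeting and exit times are almost surely continuous at the limit, because Brownian paths cross immediately after touching.

So $\mathbb EH_m/t^{5/2}$ converges. Letting $m\to\infty$ in (3) proves the lemma. ∎

**Proposition 2.** The limit $\varphi=\lim_{R\to\infty}G_R$ exists. Suppose that $t\to\infty$ and $t/M\to0$.

(a) $\mathbb E\min_C[\lambda|C|+K(C)]=(\varphi+o(1))\,tM^2$.

(b) W.h.p., simultaneously for all $C$ and all vertical bands $\Gamma$ of width at most $5M^{3/4}$,
$$\lambda|C\setminus\Gamma|+K(C)\ge(\varphi-o(1))\,tM^2.$$

(c) As $t\to\infty$ and then $R\to\infty$,
$$x:=\frac{t^{3/2}\,\mathbb E|C_B|}{ab}\to\frac{2\varphi}5,\qquad y:=\frac{\mathbb EK_B}{tab}\to\frac{3\varphi}5.$$

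(d) $0.91<\varphi<1.732$.

*Proof.* Tile all but a fraction $o(1)$ of the network with boxes. Since $d_C\ge d^B_{C\cap B}$ on $B$, the left side of (b) is at least the sum of $H(B)$ over the boxes that miss $\Gamma$. The variables $H(B)/(tab)$ are independent and bounded by $R$, and only a fraction $o(1)$ of the boxes meet $\Gamma$. The law of large numbers gives (b), and the lower bound in (a), with $G_R$ in place of $\varphi$.

For the upper bound, define the *net of spacing $\ell$* to be the set of sites with $X_\ell>0$ in layers $\ell+1,2\ell+1,\dots$. Every path meets the net or layer $M$ in fewer than $2\ell$ steps. The expected size of the net is at most $(2/\sqrt\pi)M^2\ell^{-3/2}$.

Take $R^{1/4}t\le\ell\le2R^{1/4}t$, and let $C^\circ$ be the union of this net and all the $C_B$. Call a site *exposed* if it lies in no box, or if its path leaves its box within $4\ell$ steps. The expected fraction of exposed sites in a box is
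$$O(\ell/b+\sqrt\ell/a)=O(R^{-3/4}).\tag{4}$$
Every site has $d_{C^\circ}<2\ell$, and an unexposed site has $d_{C^\circ}\le d^B_{C_B}$. Hence
$$\mathbb E|C^\circ|\le(x+\rho)\,t^{-3/2}M^2,\qquad \mathbb EK(C^\circ)\le(y+\rho)\,tM^2,\qquad \rho=O(R^{-3/8})+o(1).\tag{5}$$
Since $x+y\to G_R$, comparing the two bounds gives $G_{R'}\le G_R+O(R^{-3/8})$ for all $R$ and $R'$. So $G_R$ converges, and (a) and (b) follow.

For (c), apply (a) with $t$ replaced by $ut$, for fixed $u>0$, and compare with (5). Every limit point of $(x,y)$ satisfies $u^{5/2}x+y\ge\varphi u$ for all $u>0$, with equality at $u=1$. Differentiating at $u=1$ gives $x=2\varphi/5$, and then $y=3\varphi/5$.

For the upper bound in (d), use a net alone, with $\ell\sim ct$. On average a site reaches the next net layer in $(\ell-1)/2$ steps. By Lemma 1(b), an expected quarter of the sites miss the net there, and these meet it $\ell$ steps later. So
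$$\varphi\le\frac2{\sqrt\pi}\,c^{-3/2}+\frac{3c}4.$$
The choice $c=(4/\sqrt\pi)^{2/5}$ gives $\varphi\le5c/4<1.732$.

For the lower bound, take integers $s\sim1.64\,t$ and $h\sim0.73\,t$, and put $Y(u)=\sum_{j<s}(s-j)X_j(u)$. By Lemma 1(a),
$$\mathbb EY^2\le(1+o(1))\int_0^s2\sqrt{\xi/\pi}\,(s-\xi)^3\,d\xi=(1+o(1))\frac{64\,s^{9/2}}{315\sqrt\pi}.$$
Given $C$, move its cuts downstream to the first layer in a given residue class modulo $h$, discarding any that pass layer $M$. Call the result $C'$. Averaged over the $h$ classes, the cost rises by at most $hM^2/2$.

Summing $s-d_{C'}(v)$ over the top $M-s$ layers gives $K(C')\ge sM(M-s)-\sum_{u\in C'}Y(u)$. Now use $\lambda-Y\ge-Y^2/(4\lambda)$ and average over the classes:
$$\lambda|C|+K(C)\ge sM(M-s)-\frac{hM^2}2-\frac1{4\lambda h}\sum_uY(u)^2,$$
where the sum is over all sites. Taking expectations and using (a),
$$\varphi\ge1.64-0.365-\frac{16\,(1.64)^{9/2}}{0.73\cdot315\sqrt\pi}>0.91.\qquad∎$$

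We now define
$$\theta=(2\varphi/5)^{2/3},\qquad\kappa=\tfrac35\varphi\theta=\tfrac32\theta^{5/2}.$$
Part (d) gives $0.27<\kappa<0.82$. For $t=\theta\tau$ we have
$$\lambda k=\tfrac23\kappa\,\tau M^2,\qquad\varphi\,tM^2-\lambda k=\kappa\,\tau M^2.\tag{6}$$

*Proof of Theorem 1(i).* Apply Lemma 2(b) with $n=\lceil\sqrt\tau\rceil$. Then $n=o(\tau)$ and $M/n=o(k)$, so $|C|\le(1+o(1))k$. Proposition 2(b) and (6) give $\Delta(P)\ge(\kappa-o(1))\tau M^2$, simultaneously for all modifications and all their spanning paths. Now use (1) and $M^2=o(\tau M^2)$. ∎

### C. Strategy III

Fix a small $\eta\in(0,0.1)$, and then a large $R$. Put
$$t=(1+\eta)\theta\tau,\qquad h=\lceil\eta t\rceil,\qquad\ell=h\lceil R^{1/4}/\eta\rceil.$$
Group the layers into consecutive *windows* of $h$ layers. Cuts are always moved along original paths, and any cut that would land in layer $M-1$ or below is discarded.

1. Divide the network into vertical strips of width $a$. Stack boxes in each strip, with an independent uniform vertical offset in $\{0,\dots,b-1\}$, and keep the complete boxes. Compute each $C_B$ by (2).
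2. Add the net of spacing $\ell$. Move the cuts of each net layer downstream, sharing them as evenly as possible among the $\ell/h$ windows that begin at that layer.
3. Move the cuts of each window to distinct layers of the next window. Call the resulting set $C^*$.
4. Link the sites of $C^*$ to any spanning path $P$ of the original network.
5. Find a spanning path $Q$ of largest capacity in the new network. Link $P_{M-1}$ to the last-layer site that recycles to $Q_1$.

The total work is $O(M^2b)=O(M^3)$. The random offsets spread the cuts evenly over the layers, which is what makes step 3 possible.

*Proof of Theorem 1(ii).* We first check the budget. Let $\mu=hk/M$. Then $\mu<h$, and $\mu$ is of order $M/\sqrt\tau\ge\sqrt M$.

By Proposition 2(c), for large $R$ the expected number of cuts that step 1 puts in a window is at most
$$(1+\eta/10)\,\theta^{3/2}t^{-3/2}Mh=(1+\eta/10)(1+\eta)^{-3/2}\mu\le(1-\eta)\mu.$$
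This number is a sum of $\lfloor M/a\rfloor$ independent terms, one for each strip, and each term is at most $2R^3$. By Hoeffding's inequality it exceeds $(1-3\eta/4)\mu$ with probability at most $e^{-c\sqrt M}$, where $c>0$ depends on $\eta$ and $R$.

By Lemma 1(c), step 2 w.h.p. adds at most $2Mh\ell^{-3/2}+1=O(R^{-3/8})\mu+1$ cuts to each window. For large $R$ this is at most $\eta\mu/4$.

So w.h.p. every window holds at most $(1-\eta/2)\mu<h$ cuts. Step 3 is then possible, and $|C^*|\le(1-\eta/2)k\le k-1$. Layer $M-1$ remains free for step 5.

Next we estimate the capacity. The net ensures that $d_{C^*}(v)\le4\ell$ for every site. An unexposed site of a box $B$ has $d_{C^*}(v)\le d^B_{C_B}(v)+2h$. Both $K_B$ and the number of exposed sites in $B$ depend only on the links leaving sites of $B$. The law of large numbers, (4) and Proposition 2(c) therefore give, w.h.p.,
$$K(C^*)\le\big(\tfrac35\varphi+O(\eta)+O(R^{-1/2})\big)\,tM^2\le(\kappa+\varepsilon/2)\,\tau M^2,$$
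provided $\eta$ is small and $R$ is large. By Lemma 2(a), after step 4 we have $\Delta(P)\le K(C^*)+M^2$.

Every spanning path joins $P$ by layer $4\ell+2$. Since $W(P_D)\le MD$, its capacity is at least
$$W(P)-M(4\ell+2)^2=W(P)-o(\tau M^2).$$
Step 5 changes this by at most $M^2$. Equation (1) completes the proof. ∎

*Proof of Theorem 1(iii).* All spanning paths pass through $P_{M-1}$. Step 5 therefore changes their capacities by the same amount, and the path from $Q_1$, still denoted by $Q$, has capacity $W_T$.

A weight $W_T$ placed at any site of the first layer descends along some spanning path $P'$. If $P'=Q$, it is absorbed in this pass. Otherwise any excess is recycled to $Q_1$ and descends along $Q$. It can be blocked only where $Q$ first meets $P'$, and from there on the two paths coincide.

A blockage would thus mean that every site of $Q$ is saturated while an excess remains. This is impossible, because $W(Q)=W_T$. ∎

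### D. Strategy II and other sequential strategies

Two nearby cuts, once made, may turn out to lie on paths that merge almost at once. A single cut would then have served both. We show that no sequential strategy avoids this waste.

*Proof of Theorem 2, upper bound.* Take $k=M-1$ and $t=\theta\tau$, so that $\tau\sim M^{2/3}$. Put
$$\gamma=\theta^{5/2}/10,\qquad h=\lceil\gamma\tau\rceil,\qquad w=\lceil4\sqrt\tau/\gamma\rceil.$$

Fix a site $r$ of the last layer, and let $S_r$ be its cluster. Run the strategy as if $S_r$ were the selected cluster, making no reconnection whenever its rule is undefined. Let $C_0$ be the set of reconnected sites.

Condition on $S_r$, its links and the auxiliary randomness. By Lemma 1(c), we need only consider clusters lying within horizontal distance $\sqrt M\ln M$ of $r$. The conditioning prescribes the links inside $S_r$ and forbids other links to enter it. All links away from $S_r$ therefore remain independent and fair.

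In each layer $ih\le M-h$, place intervals of $w$ consecutive sites side by side. They cover the positions farther than $M^{3/4}$ from $r$, apart from fewer than $w$ sites. Assign a cut $c\in C_0$ with $(i-1)h\le D(c)<ih$ to the interval, if any, that its original path reaches in layer $ih$. Apart from at most $2h=o(k)$ cuts near the bottom, the unassigned cuts lie in the band $\Gamma$ of half-width $2M^{3/4}$ about $r$.

Let $n_I\le h$ be the number of cuts assigned to the interval $I$, and put $k'=\sum_In_I\le k$. Let $L_I$ count the sites whose original paths first meet $C_0$ at one of these cuts, so that $\sum_IL_I\le M^2$. Define
$$g_I=\max\{0,\ n_I-1-2hL_I/\lambda\}.$$
There are at most $M^2/(hw)\le k/4$ intervals, and $2hM^2/\lambda\sim k/5$. Hence, for large $M$,
$$\sum_Ig_I\ge k'-k/2.\tag{7}$$

Say that $I$ *closes* if the paths from its two end sites meet within $h$ steps, while staying at distance less than $w$ from its midpoint. All paths from $I$ then pass through one site of layer $(i+1)h$. By Donsker's theorem, this has probability at least some constant $p>0$ for large $M$.

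Colour the intervals of each layer alternately with two colours. The weights $g_I$ in layer $ih$ are determined by the links leaving earlier layers. Given those links, the closing events of one colour in that layer are independent, because they involve disjoint sets of new links. Moreover $\sum_Ig_I^2\le hk$.

Apply Hoeffding's exponential bound layer by layer, for each colour separately. It gives
$$\sum_{I\text{ closes}}g_I\ge p\sum_Ig_I-2M^{9/10},\tag{8}$$
except with probability $2\exp(-2M^{9/5}/(hk))=o(1/M)$. So w.h.p. (8) holds for all $r$ at once, including the $r$ that the strategy actually selects.

Now let $P$ be any spanning path of the modified network. Form $C$ as in Lemma 2(b), with $n=\lceil\sqrt\tau\rceil$. For each interval that closes and has $g_I>0$, replace its $n_I$ cuts by one cut at their common downstream site in layer $(i+1)h$. This saves $n_I-1$ cuts and raises the cost by at most $2hL_I$.

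Proposition 2(b), applied to the resulting set, yields
$$K(C)\ge\varphi\,tM^2-\lambda k'+\lambda\sum_{I\text{ closes}}g_I-o(\tau M^2).$$
Insert (7) and (8). The resulting bound does not increase with $k'$, so we may set $k'=k$. By (6) and Lemma 2(b),
$$\Delta(P)\ge\big(\kappa+p\kappa/3-o(1)\big)\tau M^2.$$
The claim follows with $\delta=p\kappa/4$. ∎

*Proof of Theorem 2, lower bound.* Let $S$ be the original cluster containing $T$. By Lemma 1(c), its sites contribute $O(M^{5/2}\ln M)=o(M^{8/3})$ to $\Delta(T)$. The remaining sites contribute $\sum_DU_D$, where $U_D$ is the total modified capacity of the sites of layer $D$ outside $S$.

Take $\ell=\lceil\pi^{-1/3}M^{2/3}\rceil$, and let $N\sim2\pi^{-1/3}M^{2/3}$ be the bound in Lemma 1(c). Of the sites counted by $U_D$, at most $M\ell$ lie fewer than $\ell$ layers above $D$. The others reach layer $D$ by original links, through at most $N$ sites. So the site reconnected in layer $D$ has capacity at least $(U_D-M\ell)/N$.

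Each new layer adds at most $M$ sites. Hence $U_{D+1}\le U_D$ whenever $U_D\ge M(\ell+N)$, and $U_{D+1}\le U_D+M$ always. By induction, $U_D\le M(\ell+N+1)$ for all $D$. Therefore
$$\Delta(T)\le(3\pi^{-1/3}+o(1))\,M^{8/3},$$
and $3\pi^{-1/3}<2.05$. ∎

## IV. Discussion

For a hierarchy of processors feeding a backbone, the application suggested in [4], our results show that capacity and stability need not be traded against each other. Table I compares the networks. Strategy III carries asymptotically three times the trunk weight of the V lattice.

Its stability does not rest on the recycling rule alone. By Theorem 1(ii), a weight $\frac12M^3-(\kappa+\varepsilon)\tau M^2$ is absorbed in a single pass from every entry site. By Theorem 1(i), this weight is optimal up to $2\varepsilon\tau M^2$.

Most of the earlier budget is unnecessary at leading order. Any $k\gg\sqrt M$ gives $W_T\sim M^3/2$. No budget $k=O(\sqrt M)$ does so, as one sees by applying Theorem 1(i) to a larger budget for which $k/\sqrt M$ diverges sufficiently slowly.

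By Proposition 1, the enhancement factors of Strategies II and III are both $M^{1/2+o(1)}$. The exponent $0.66$ fitted in [4] for $M\le150$ is therefore not the asymptotic one. The slowly decaying relative correction, of order $M^{-1/3}$, is a plausible cause of the discrepancy.

Our statements are asymptotic, and we make no claim about particular finite sizes. We have characterised $\kappa$ as a limit and bounded it, but have no closed form for it. The gap $\delta$ supplied by our proof is very small, and its true size is open. Like the earlier strategies, ours uses links of unrestricted horizontal length. The optimal capacity with short links only remains to be determined.

**Table I.** Capacities and failure rates. Entries marked [4] are simulation results from that paper for $50\le M\le150$. The others are proved here and hold w.h.p.

| Network | Budget | Trunk capacity | Failure rate |
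|---|---|---|---|
| Original | $0$ | $M^{5/2+o(1)}$ | 48–52% [4] |
| Strategy I | $<M$ | 1.8–2.6 times the original [4] | 8–12% [4] |
| Strategy II | $M-1$ | $\frac12M^3-cM^{8/3}$, with $\kappa+\delta\le c\le2.05$ | 23–27% [4] |
| Strategy III | $\sqrt M\ll k<M$ | $\ge\frac12M^3-(\kappa+\varepsilon)M^{10/3}k^{-2/3}$ | $0$ |
| Any strategy | $\sqrt M\ll k<M$ | $\le\frac12M^3-(\kappa-\varepsilon)M^{10/3}k^{-2/3}$ | |
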